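\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}\newcommand{\te}{\theta}
\newcommand{\ve}{\varepsilon}\newcommand{\vt}{\vartheta}\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}\newcommand{\la}{\lambda}\newcommand{\al}{\alpha}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}\newcommand{\bbR}{\mathbb R}
\newcommand{\bP}{\mathbf P}\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}
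\newcommand{\cU}{\mathcal U}\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Lip}{Lip}\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Moderate deviations and regularity of the pressure]{Necessary and sufficient conditions for moderate deviations and for the regularity of the pressure of non-uniformly expanding random dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random expanding and partially expanding maps, driven by an arbitrary ergodic system and equipped with random Gibbs measures. For interval maps with bounded distortion we prove that the $k$-th Taylor remainder of the quenched pressure, maximized over bounded random H\"older observables, equals $\bbE[\tau^{k-1}]$ up to a factor $C^k$. Here $\tau$ is the time the maps need in order to expand by a definite factor. Thus the pressure has an expansion of order $k$ in every direction if and only if $\bbE[\tau^{k-1}]<\infty$, and it is analytic in every direction if and only if $\tau$ is bounded. The moderate deviations principle holds at all speeds and for all such observables if and only if $\bbE[\tau]<\infty$. The sufficient conditions extend to full branch maps of compact metric spaces, with no mixing of the environment, no scaling of the observable and, under a pressure gap, no restriction on the oscillation of the potential. In that generality we prove that analyticity of the pressure is equivalent to a uniform zero-free property, which forces correlations to be summable uniformly in the environment. Without this uniformity the complex Ruelle-Perron-Frobenius theorem fails for a generic observable.
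\end{abstract}
\maketitle

\section{Introduction and an overview of the results}

\subsection{Deviations of random Birkhoff sums and a preview}
Let $\te$ be an invertible ergodic transformation of a probability space $(\Om,\mathcal F,\bbP)$. Let $T_\om$ be random maps, and let $\mu_\om$ be the Gibbs measures of a random potential $\phi_\om$. The deviations of the sums
$S_n^\om u=\sum_{j<n}u_{\te^j\om}\circ T_{\te^{j-1}\om}\circ\cdots\circ T_\om$
are governed by the quenched pressure $P$, through the function
$$
\La(u)=\lim_{n\to\infty}\frac1n\ln\int e^{S_n^\om u}d\mu_\om=P(\phi+u)-P(\phi).
$$
The Taylor coefficients of $t\mapsto\La(tu)$ are the asymptotic mean, variance and higher cumulants of the sums, up to factorials. For uniformly expanding maps a complex Ruelle-Perron-Frobenius (RPF) theorem shows that this function is analytic. The moderate deviations principle (MDP) and other refinements of the central limit theorem (CLT) follow from it \cite{MSU,HK,DFGV}.

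In the non-uniform case Hafouta \cite{H1} obtained effective real RPF rates. He also obtained a complex RPF theorem, provided that the observable is small wherever the expansion is weak, and deduced an MDP in a restricted range of speeds. Are such restrictions caused by the method, or do they belong to the problem? We show that the MDP needs neither of them. For the complex RPF theorem, on the other hand, a restriction on the observable cannot be avoided. For a natural class of maps we find the exact condition for each degree of regularity.

\subsubsection{An illustrating example}\label{Intro eg}
The following example opens \cite{H1}. Let $a_\om\in[\frac12,1)$ be measurable, and let $T_\om$ map each of $[0,a_\om)$ and $[a_\om,1)$ linearly onto $[0,1)$. Lebesgue measure is preserved. Put
$$
\tau(\om)=\min\{n:\ a_\om a_{\te\om}\cdots a_{\te^{n-1}\om}\le\tfrac12\}.
$$
Consider observables $u_\om$ whose H\"older norms are bounded in $\om$. For every ergodic $\te$ on a non-atomic standard space, Theorem \ref{Sharp} gives the following equivalences.
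\begin{enumerate}
\item The MDP holds for every $u$, at every scale between $\sqrt n$ and $n$, if and only if $\bbE[\tau]<\infty$.
\item $\La(tu)$ has a Taylor expansion of order $k\ge2$ at $t=0$ for every $u$ if and only if $\bbE[\tau^{k-1}]<\infty$.
\item $\La(tu)$ is analytic at $t=0$ for every $u$ if and only if $\tau$ is bounded.
\end{enumerate}
When one of these conditions fails, the corresponding property fails for a generic $u$. For instance, let the variables $a_{\te^j\om}$ be iid with essential supremum $1$. Then $\La(tu)$ is $C^\infty$ near $0$ for every $u$, and it is not analytic for a generic $u$.

\subsubsection{The general setup}
We work with full branch maps which either expand on average, or expand partially and satisfy a pressure gap condition. Times of good behavior cut the orbit of $\om$ into blocks. Let $W$ be the sum of the norms of $u_{\te^j\om}$ over a block. We prove that $W\in L^2$ gives the MDP at all speeds (Theorem \ref{MDP}), and that $W\in L^k$ gives an expansion of order $k$ (Theorem \ref{Taylor}). In the other direction, Theorem \ref{Analytic} characterizes analyticity. Although $\La$ is an average over the environment, its analyticity forces estimates that hold on almost every fiber with the same constants.

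\subsection{On the approach}
We give each block its own complex parameter. The moment generating function then has no zeros in a polydisc whose radius does not depend on the number or the lengths of the blocks. An interpolation argument turns this into a bound on the Taylor remainder for \emph{all} real values of the parameters, including those far outside the polydisc. This is what removes the restriction on the speed.

For the lower bounds, the difficulty is that the contributions of different parts of the environment to a cumulant may cancel. We multiply the observable on different blocks by independent roots of unity. This isolates the single blocks, and bounds the mean \emph{absolute} value of their cumulants by the Taylor coefficients of the pressure (Lemma \ref{Local}). It then remains to construct an observable with large cumulants on a slow block.

\subsubsection{\textbf{A comparison with earlier work}}
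Inducing on the base goes back to Kifer \cite{Kifer}, who used square integrability conditions on the blocks to prove the CLT. Mayer, Skorulski and Urba\'nski \cite{MSU} developed the thermodynamic formalism for non-uniformly expanding random maps, and proved analyticity of the pressure in the uniform case by means of Rugh's complex cones \cite{Rugh}. Partially expanding maps were studied in \cite{CV,SSV}.

Dragi\v cevi\'c and Sedro \cite{DS} extended the spectral method to maps which expand on average, under a scaling condition on the observable. An example in \cite[Appendix A]{DHS} shows that some hypothesis is needed even for the variance to grow linearly. The MDPs in \cite{H1} assume a scaling condition and apply to deviations of size $o(n^{1-6/p})$ or $o(n^{1-8/p})$, where $p$ is an integrability exponent. In \cite{H2} the scaling is removed for polynomially mixing environments, and deviations of size $o(n^{1-\delta(p)})$ are reached. Ben Ovadia and Hafouta \cite{BH} derive CLT rates, local limit theorems and concentration estimates from properties of the skew product and the two point motion. We know of no earlier necessary and sufficient condition for the MDP, or for the regularity of the pressure, in the non-uniform case.

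In statistical mechanics, non-analyticity caused by rare regions is known as a Griffiths singularity \cite{Gr}. Smoothness and Gevrey bounds in disordered models were proved in \cite{DKP,GM,GZ}. Theorem \ref{Analytic} is in the spirit of the complete analyticity of Dobrushin and Shlosman \cite{DoS}. The averaging over roots of unity is a device of Aron and Globevnik \cite{AG}. Section \ref{Sec real} uses a coupling norm as in \cite{HM}, and a decomposition of orbits related to the one in \cite{CT}.

We point out three limitations. The necessary conditions concern observables which may depend on $\om$, as in \cite{H1}; they do not decide the behavior of a prescribed observable (but see Example \ref{Solvable}). The matching upper and lower bounds are proved only for the maps of Section \ref{Interval}. Finally, we assume full branches and bounded H\"older constants of the potential, which \cite{H2} does not.

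\section{Random expanding maps}

\subsection{Random spaces, maps and potentials}
Throughout, $(\Om,\mathcal F,\bbP)$ is a non-atomic standard probability space and $\te$ is invertible, measure preserving and ergodic. Let $(X,d)$ be a compact metric space of diameter at most $1$. Let $\cB$ be the Banach algebra of complex Lipschitz functions on $X$, with norm $\|g\|=\|g\|_\infty+v(g)$, where $v(g)$ is the Lipschitz constant. H\"older functions are covered by replacing $d$ with $d^\al$.

For each $\om$ we are given finitely many maps $y_{\om,i}:X\to X$, the inverse branches of $T_\om$, and real functions $\phi_{\om,i}$ on $X$, the values of the potential along these branches. All data are measurable in $\om$. The transfer operator is
$$
\cL_\om g=\sum_ie^{\phi_{\om,i}}\,g\circ y_{\om,i}.
$$
We assume that $v(\phi_{\om,i})\le H$ and $\ell_{\om,i}:=\Lip(y_{\om,i})\le\ell_*$ for some constants $H,\ell_*$, and that $\|\ln\cL_\om1\|_\infty$ is integrable.

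Fix $\om$. A \emph{branch} of the time interval $[j,n)$ is a sequence of indices $I=(i_j,\dots,i_{n-1})$. It assigns to $x\in X$ the backward orbit $x_n=x$, $x_l=y_{\te^l\om,i_l}(x_{l+1})$. We write
$$
y_{I,q}(x)=x_{n-q},\quad y_I(x)=x_j,\quad
w_I(x)=\exp\sum_{l=j}^{n-1}\phi_{\te^l\om,i_l}(x_{l+1}),\quad
\ell_I=\prod_{l=j}^{n-1}\ell_{\te^l\om,i_l}.
$$
Then $\cL_{j,n}g:=\cL_{\te^{n-1}\om}\cdots\cL_{\te^j\om}g=\sum_Iw_I\,g\circ y_I$. The pressure $P(\phi)$ is the almost sure limit of $\frac1n\ln\|\cL_{0,n}1\|_\infty$.

\subsection{Proper and partial expansion}
\begin{assumption}\label{Exp}
For some $K\ge1$ and $\ve>0$, one of the following sets has positive probability. In both, $I$ ranges over the branches of $[-q,0)$.
\begin{align*}
A^{\rm e}&=\big\{\om:\ \max_I\Lip(y_I)\le Ke^{-\ve q}\ \text{ for all }q\ge0\big\},\\
A^{\rm p}&=\Big\{\om:\ \sup_x\sum_Iw_I(x)\ell_I\le Ke^{-\ve q}\inf_x\sum_Iw_I(x)\ \text{ for all }q\ge0\Big\}.
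\end{align*}
\end{assumption}
This assumption is in force from now on. A subset of $A^{\rm e}$ or of $A^{\rm p}$ with positive probability is called a \emph{hyperbolic set}. The first alternative is expansion on average. The second is a pressure gap, and it allows branches which never contract.

For a set $A$ of positive probability, let $n_A$ be the first return time and $\te_A$ the induced map. The \emph{block} of $\om\in A$ is $\{\te^j\om:0\le j<n_A(\om)\}$. The blocks partition $\Om$ modulo a null set.

\begin{example}[An explicit criterion]\label{Explicit}
Let $s_\om>0$ satisfy $\int\ln s_\om\,d\bbP<-\ve$. Suppose that one of the inequalities
$$
\max_i\ell_{\om,i}\le s_\om,\qquad
\sup_x\sum_ie^{\phi_{\om,i}(x)}\ell_{\om,i}\le s_\om\inf_x\sum_ie^{\phi_{\om,i}(x)}
$$
holds almost surely. The second holds with the variable $s_\om$ of the partially expanding maps in \cite[Section 2.2]{H1}; we need only the averaged condition, as in \cite{SSV}. The set
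$A=\{\om:\prod_{j=1}^qs_{\te^{-j}\om}\le e^{-\ve q}\text{ for all }q\}$
has positive probability by the maximal ergodic theorem, and so it is hyperbolic. If $\om\in A$, the first $n\ge1$ with $\prod_{j<n}s_{\te^j\om}\le e^{-\ve n}$ is a return time. Hence
$$
\bbP(A\cap\{n_A>n\})\le\bbP\Big(\sum_{j<n}\ln s_{\te^j\om}>-\ve n\Big).
$$
In particular, $n_A$ has exponential tails if the variables $\ln s_{\te^j\om}$ are bounded and iid.
\end{example}

\subsection{Interval maps with bounded distortion}\label{Interval}
Here $X=[0,1]$ and $d(x,x')=|x-x'|^\al$, with $0<\al\le1$. The maps $y_{\om,i}$ are $C^1$ diffeomorphisms onto intervals which cover $X$ and have disjoint interiors. In addition to Assumption \ref{Exp} we require:
\begin{enumerate}
\item[(D1)] $|y_{\om,i}'|\le1$.
\item[(D2)] For some constant $D$, all branches of all time intervals satisfy $v(\ln|y_I'|)\le D$ and $v(\ln w_I)\le D$.
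\item[(D3)] The Gibbs measures $\mu_\om$ of Theorem \ref{RPF} below satisfy
$\esssup_\om\sup_x\mu_\om([x,x+\delta])\to0$ as $\delta\to0$.
\end{enumerate}
In the \emph{smooth case} $\phi_{\om,i}=\ln|y'_{\om,i}|$, the measure $\mu_\om$ has a density between $e^{-D}$ and $e^D$, so (D3) is automatic.

The maps of Section \ref{Intro eg} satisfy (D2) with $D=0$. More generally, \cite{H1} assumes that $|T_\om'|\ge\gamma_\om>1$ and $v(\phi_{\om,i})\le\gamma_{\te\om}^\al-1$. In the smooth case this gives (D2) with $D=H+1$, because the sum which bounds $v(\ln w_I)$ telescopes.

\section{Preliminaries and main results}

\subsection{The measures $\mu_\om$ and regeneration sets}
Suppose that $h_\om>0$ and $\cL_\om h_\om=\la_\om h_{\te\om}$. For the branches of $[j,n)$ put
\begin{equation}\label{p def}
p_I=\frac{w_I\cdot h_{\te^j\om}\circ y_I}{\cL_{j,n}h_{\te^j\om}},\qquad
L_{j,n}g=\sum_Ip_I\,g\circ y_I,\qquad
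\Theta_{j,n}=\sup_x\sum_Ip_I(x)\Lip(y_I).
\end{equation}
The $p_I(x)$ are the path probabilities of a Markov chain which runs backward in time. In particular $\Theta_{j,n}\le\Theta_{j,l}\Theta_{l,n}$ for $j\le l\le n$.

\begin{definition}\label{Regen}
A set $A$ of positive probability is a \emph{regeneration set} if there are $K_0\ge1$ and $\vt\in(0,1)$ such that, for a.e.\ $\om\in A$ and all $q\ge0$,
\begin{enumerate}
\item[(R1)] $\sum_I\min(p_I(x),p_I(x'))\ge e^{-K_0d(x,x')}$ for all $x,x'$, the sum being over the branches of $[-q,0)$;
\item[(R2)] $\Theta_{-q,0}\le K_0\vt^m$, where $m$ is the number of $j\in[-q,0)$ with $\te^j\om\in A$.
\end{enumerate}
\end{definition}
A subset of a regeneration set is again one, if it has positive probability.

\begin{theorem}[A real RPF theorem]\label{RPF}
(i) There is a measurable family of positive functions $h_\om\in\cB$ with $\cL_\om h_\om=\la_\om h_{\te\om}$, for which every hyperbolic set is a regeneration set. The constants $K_0,\vt$ depend only on $K,\ve,H$.

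(ii) There is a unique family of probability measures with $\mu_{\te\om}(L_{0,1}g)=\mu_\om(g)$ for all $g$. If $A$ is a regeneration set, $\te^n\om\in A$, and $m$ times in $[j,n)$ are visits to $A$, then
\begin{equation}\label{Contr}
\|L_{j,n}g-\mu_{\te^j\om}(g)\|\le C\vt_1^m\|g\|.
\end{equation}
Here $C$ and $\vt_1\in(0,1)$ depend only on $K_0,\vt$.
\end{theorem}

Let $\bP_\om$ be the law of the chain $(x_j)$ in which $x_n$ has law $\mu_{\te^n\om}$ and the backward transitions are given by \eqref{p def}. When $T_\om\circ y_{\om,i}$ is the identity almost everywhere, $(x_j)_{j\ge0}$ is the orbit of a point with law $\mu_\om$. We write $\bE_\om$ for the expectation, and $\ka_k$ for the $k$-th cumulant under $\bP_\om$.

An \emph{observable} is a measurable family $u_\om\in\cB$ with $\|u_\om\|\in L^1(\bbP)$. It is real unless stated otherwise. Put $\|u\|_*=\esssup\|u_\om\|$ and
$$
S_nu=\sum_{j<n}u_{\te^j\om}(x_j),\qquad \bar S_nu=S_nu-\bE_\om S_nu,\qquad
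\La(u)=\limsup_{n\to\infty}\frac1n\ln\bE_\om e^{S_nu}.
$$
The last quantity is $\te$-invariant, hence almost surely constant. Write $\phi+u$ for the potential $\phi_{\om,i}+u_\om\circ y_{\om,i}$.

\begin{lemma}\label{Pressure}
If $\|u\|_*\le\ve/4$, then $\La(u)$ is a limit and $\La(u)=P(\phi+u)-P(\phi)$. Moreover, a hyperbolic set for $\phi$ is hyperbolic for $\phi+u$, with $\ve/2$ in place of $\ve$.
\end{lemma}
Theorem \ref{RPF} and Lemma \ref{Pressure} are proved in Section \ref{Sec real}.

\subsection{Expansions of the pressure}
Given a regeneration set $A$ and an observable $u$, let
$$
W(\om)=\sum_{j<n_A(\om)}\|u_{\te^j\om}\|,\qquad\om\in A.
$$

\begin{theorem}\label{Taylor}
Let $k\ge2$ and $\int_AW^kd\bbP<\infty$. There are numbers $Q_1(u),\dots,Q_k(u)$ such that $\La(tu)=\sum_{j\le k}Q_j(u)t^j+o(t^k)$ as $t\to0$. For every real $t$,
$$
\Big|\La(tu)-\sum_{j<k}Q_j(u)t^j\Big|\le C^k|t|^k\int_AW^kd\bbP,
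$$
where $C$ depends only on $K_0$ and $\vt$.
\end{theorem}

\begin{corollary}\label{Smooth}
Let $A$ be hyperbolic, with $\int_An_A^kd\bbP<\infty$ for all $k$, and let $\|u\|_*\le1$. Then $t\mapsto P(\phi+tu)$ is $C^\infty$ on $|t|<\ve/8$. For $k\ge2$ its $k$-th derivative is bounded there by $C^kk!\int_An_A^kd\bbP$. If $n_A$ has exponential tails, this is at most $C_1^k(k!)^2$.
\end{corollary}

\subsection{Moderate deviations at all speeds}
\begin{theorem}\label{MDP}
Suppose that $\int_AW^2d\bbP<\infty$ for some regeneration set $A$. Then the following holds for a.e.\ $\om$. First, $\frac1n\Var_\om(S_nu)\to\sigma^2:=2Q_2(u)$. Second, for every sequence with $a_n/\sqrt n\to\infty$ and $a_n/n\to0$, and every Borel set $\Gamma\subset\bbR$,
\begin{align*}
-\inf_{x\in\Gamma^o}\frac{x^2}{2\sigma^2}
&\le\liminf_{n\to\infty}\frac n{a_n^2}\ln\bP_\om\Big(\frac{\bar S_nu}{a_n}\in\Gamma\Big)\\
&\le\limsup_{n\to\infty}\frac n{a_n^2}\ln\bP_\om\Big(\frac{\bar S_nu}{a_n}\in\Gamma\Big)
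\le-\inf_{x\in\overline\Gamma}\frac{x^2}{2\sigma^2}.
\end{align*}
If $\sigma=0$, the rate function is $0$ at the origin and $\infty$ elsewhere.
\end{theorem}
The observable need not be bounded in $\om$, and nothing is assumed about the mixing of $\te$.

\subsection{Analyticity}
Let $\cK$ be the set of real observables with $\|u\|_*\le1$, with the complete metric $\int\|u_\om-u'_\om\|_\infty d\bbP$. A property is \emph{generic} if it holds outside a meagre subset of $\cK$.

\begin{theorem}\label{Analytic}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The set of $u\in\cK$ for which $t\mapsto\La(tu)$ is analytic at $0$ is not meagre.
\item[(b)] There is $r>0$ such that, for every $u\in\cK$, this function extends holomorphically to $|z|<r$.
\item[(c)] There is $r>0$ such that for a.e.\ $\om$, all $n$ and all $g_j\in\cB$ with $\|g_j\|<r$,
$$
\bE_\om\exp\sum_{j<n}g_j(x_j)\ne0.
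$$
\end{enumerate}
They imply that there is a constant $C$ such that, for a.e.\ $\om$ and all $f\in\cB$,
\begin{equation}\label{Summable}
\sum_{j\ge1}\sup_{\|g\|\le1}\big|\Cov_\om(f(x_0),g(x_j))\big|\le C\|f\|.
\end{equation}
\end{theorem}

\begin{remark}[The complex RPF theorem]\label{No RPF}
Complex RPF theorems such as the one in \cite{H1} provide normalized eigenvalues $\la_\om(z)$ on a disc which does not depend on $\om$. These are holomorphic and have no zeros, $\la_\om(0)=1$, the variable $\ln\sup_z|\la_\om(z)|$ is integrable, and $\La(tu)=\int\ln|\la_\om(t)|d\bbP$ for small real $t$. By the Borel-Carath\'eodory inequality, $\int\ln\la_\om(z)d\bbP$ is then holomorphic, and so $\La(tu)$ is analytic at $0$. Consequently, if \eqref{Summable} fails, no such eigenvalues exist for a generic $u$.
\end{remark}

\subsection{Necessary and sufficient conditions}
For $k\ge2$ define the Taylor remainder
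$$
R_k(u)=\inf_{\deg q<k}\ \sup_{0<|t|\le1}\frac{|\La(tu)-q(t)|}{|t|^k}\in[0,\infty],
$$
where $q$ ranges over polynomials. For $u\in\cK$, the function $\La(tu)$ is analytic at $0$ exactly when $R_k(u)\le C^k$ for some $C$ and all $k$.

For the maps of Section \ref{Interval}, let
$$
\tau(\om)=\min\{n\ge1:\ \Theta_{0,n}\le\tfrac12\}.
$$
In the smooth case we may instead take the \emph{doubling time}, that is, the first $n$ for which $|y_I'|\le\frac12$ for all branches of $[0,n)$. The next theorem holds with either definition.

\begin{theorem}\label{Sharp}
Consider the maps of Section \ref{Interval}.

(i) There is a constant $C$ such that, for all $k\ge2$,
\begin{equation}\label{Two sided}
C^{-k}\,\bbE[\tau^{k-1}]\le\sup_{u\in\cK}R_k(u)\le C^k\,\bbE[\tau^{k-1}].
\end{equation}

(ii) If $\bbE[\tau^{k-1}]<\infty$, then $\La(tu)$ has a Taylor expansion of order $k$ at $0$ for every $u\in\cK$. Otherwise $R_k(u)=\infty$ for a generic $u$.

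(iii) If $\tau$ is essentially bounded, then $\La(tu)$ is analytic at $0$ for every $u\in\cK$. Otherwise it is not analytic at $0$ for a generic $u$.

(iv) If $\bbE[\tau]<\infty$, then the conclusion of Theorem \ref{MDP} holds for every $u\in\cK$. Otherwise, for a generic $u$ there is a non-random sequence with $a_n/\sqrt n\to\infty$ and $a_n/n\to0$ such that, almost surely,
$$
\limsup_{n\to\infty}\frac n{a_n^2}\ln\bP_\om(|\bar S_nu|\ge a_n)=0.
$$
\end{theorem}

\begin{example}
In Section \ref{Intro eg}, let the variables $a_{\te^j\om}$ be independent and uniform on $[\frac12,1)$. Then $\bbP(\tau>n)$ lies between $(\ln2)^n/n!$ and $(2\ln2)^n/n!$. Therefore $\sup_uR_k(u)=(k/\ln k)^ke^{O(k)}$.
\end{example}

\begin{example}[A non-random observable]\label{Solvable}
Choose independently, with probabilities in $(0,1)$, between the identity and the doubling map. Take Lebesgue measure and $u(x)=x-\frac12$. Let $A$ be the event that the previous map was the doubling map. On the $i$-th block, $u(x_j)=\sum_{l\ge0}2^{-l-2}\epsilon_{i+l}$, where the $\epsilon_i$ are independent fair signs. Collecting the coefficient of each sign gives
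$$
\La(tu)=\int_A\ln\cosh(tc)\,d\bbP,\qquad c=\sum_{l\ge0}2^{-l-2}\,n_A\circ\te_A^{-l}.
$$
Since $n_A$ is geometric, the Taylor coefficient of even order $k$ has modulus $k!\,e^{O(k)}$. So the Taylor series diverges, and the bound $(k!)^2$ in Corollary \ref{Smooth} is attained.
\end{example}

\subsection{The key technical tool: one complex parameter for each block}
Let $A$ be a regeneration set, let $\om\in A$, and let $0=n_0<n_1<\cdots$ be the visits to $A$. Take any $g_j\in\cB$, and put
\begin{equation}\label{Y def}
Y_i=\sum_{n_i\le j<n_{i+1}}g_j(x_j),\qquad\text{assuming that}\quad\sum_{n_i\le j<n_{i+1}}\|g_j\|\le1.
\end{equation}
For $z\in\mathbb C^m$ let $Z(z)=\bE_\om\exp\sum_{i<m}z_iY_i$.

\begin{theorem}\label{Complex}
There are $\rho,C>0$, depending only on $K_0$ and $\vt$, such that the following holds on the polydisc $\|z\|_\infty\le\rho$.

(i) $Z(z)\ne0$, and the branch $F=\ln Z$ with $F(0)=0$ satisfies $|\partial F/\partial z_i|\le C$ for all $i$.

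(ii) If $z$ and the $g_j$ are real, then
$Z(z)\le\sup_x\bE_\om[e^{\sum z_iY_i}\,|\,x_{n_m}=x]\le\frac32Z(z)$.

(iii) If the indices $i$ with $z_i\ne0$ are at least $l$ apart, then
$$
\Big|F(z)-\sum_i\ln\bE_\om e^{z_iY_i}\Big|\le C\vt_1^l\,\#\{i:z_i\ne0\}.
$$
\end{theorem}
The proof is given in Section \ref{Sec complex}.

\section{Proofs of the main results based on the RPF estimates}

\subsection{Cumulants and Taylor remainders}
Keep the notation of Theorem \ref{Complex}. The homogeneous part of degree $k$ of $F$ is
$F_k(z)=\ka_k(\sum z_iY_i)/k!$. Let $z^{(b)}$ be obtained from $z$ by replacing each modulus $|z_i|$ with $\min(|z_i|,b)$ and keeping the arguments.

\begin{lemma}\label{Cumulant}
There is $C_0$, depending only on $K_0$ and $\vt$, such that for all $z\in\mathbb C^m$, $b\ge0$ and $k\ge1$,
\begin{equation}\label{Cum}
|F_k(z)-F_k(z^{(b)})|\le C_0^k\sum_{|z_i|>b}|z_i|^k.
\end{equation}
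If the $g_j$ are real, then for all $z\in\bbR^m$ and $k\ge2$, with $\zeta_i=2C_0|z_i|$,
\begin{equation}\label{Rem}
\Big|\ln Z(z)-\sum_{j<k}F_j(z)\Big|\le3\sum_i\min(\zeta_i^k,\zeta_i^{k-1}).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_k=D^kF(0)/k!$, a symmetric $k$-linear form. Suppose that $\|z^2\|_\infty,\dots,\|z^k\|_\infty\le1$. Apply Cauchy's estimate to $(\partial_iF)(\sum_{l\ge2}\xi_lz^l)$ on the polydisc $|\xi_l|\le\rho/k$. Since $k^k\le e^kk!$, we get
$$
|B_k(z^1,\dots,z^k)|\le C_0^k\|z^1\|_1
$$
for some $C_0\ge\max(1,1/\rho)$.

For $s>0$, let $\sigma_s$ have coordinates $z_i/|z_i|$ where $|z_i|>s$, and $0$ elsewhere. Then $z^{(b)}=\int_0^b\sigma_sds$ and $z=\int_0^\infty\sigma_sds$. Put $N(s)=\#\{i:|z_i|>s\}$. By symmetry of $B_k$,
$$
|B_k(\sigma_{s_1},\dots,\sigma_{s_k})|\le C_0^kN(\max_ls_l).
$$
Integrating over $\{\max_ls_l>b\}$ bounds the left side of \eqref{Cum} by $C_0^k\int_b^\infty ks^{k-1}N(s)ds$. This proves \eqref{Cum}.

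For \eqref{Rem} take $b=1/(2C_0)\le\rho/2$, so that $\ln Z(z^{(b)})=\sum_jF_j(z^{(b)})$. The $Y_i$ are real and $|Y_i|\le1$, so
$$
|\ln Z(z)-\ln Z(z^{(b)})|\le\sum_{\zeta_i>1}\zeta_i.
$$
Next, \eqref{Cum} gives
$$
\sum_{j\ge k}|F_j(z^{(b)})|\le\sum_i\min(\zeta_i,1)^k,\qquad
\sum_{j<k}|F_j(z)-F_j(z^{(b)})|\le\sum_{\zeta_i>1}\zeta_i^{k-1}.
$$
Adding the three estimates proves \eqref{Rem}.
\end{proof}

\subsection{Proofs of Theorem \ref{Taylor} and Corollary \ref{Smooth}}
Let $\om\in A$ and $W_i=W(\te_A^i\om)$. Let $Y_i$ be the sum of $u$ over the $i$-th block, divided by $W_i$ (and $Y_i=0$ if $W_i=0$). With $z_i=tW_i$ we have $\sum_{i<m}z_iY_i=tS_{n_m}u$. By the ergodic theorem and Kac's formula,
\begin{equation}\label{Erg}
\frac1{n_m}\sum_{i<m}\Psi(\te_A^i\om)\to\int_A\Psi\,d\bbP\qquad\text{a.s., for }\Psi\in L^1(A).
\end{equation}
Since $W_m=o(m)$ and $n_{m+1}/n_m\to1$, we may compute $\La$ along the times $n_m$.

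Suppose first that $W$ is bounded. The logarithm of the supremum in Theorem \ref{Complex}(ii) is subadditive over $\te_A$. By Kingman's theorem, $n_m^{-1}\ln\bE_\om e^{tS_{n_m}u}$ therefore converges a.s.\ for all small rational $t$. By Theorem \ref{Complex}(i) these functions are holomorphic and uniformly bounded on a complex disc. Vitali's theorem shows that $\La(tu)$ is analytic at $0$, with Taylor coefficients
\begin{equation}\label{Q def}
Q_j(u)=\lim_{m\to\infty}\frac{\ka_j(S_{n_m}u)}{j!\,n_m}\qquad\text{a.s.}
\end{equation}

Now let $W\in L^k(A)$. Multiply $u$ on each block by $\min(1,b/W)$. By \eqref{Cum} and \eqref{Erg}, this changes the quotient in \eqref{Q def} asymptotically by at most $C_0^j\int_{W>b}W^jd\bbP$. For $j\le k$ this tends to $0$ as $b\to\infty$. So the limit \eqref{Q def} exists and is constant for $j\le k$.

Divide \eqref{Rem} by $n_m$ and let $m\to\infty$. This gives the inequality in Theorem \ref{Taylor}. Doing the same with $k+1$ in place of $k$ gives
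$$
\Big|\La(tu)-\sum_{j\le k}Q_j(u)t^j\Big|\le3(2C_0|t|)^k\int_AW^k\min(1,2C_0|t|W)\,d\bbP.
$$
The right side is $o(t^k)$ by dominated convergence. This proves Theorem \ref{Taylor}.

For Corollary \ref{Smooth}, put $f(t)=P(\phi+tu)$ and let $|t|<\ve/8$. By Lemma \ref{Pressure} and Theorem \ref{RPF}, $A$ is a regeneration set for $\phi+tu$, with constants independent of $t$. Theorem \ref{Taylor} gives a polynomial $q_t$ of degree less than $k$ with
$$
|f(t+s)-q_t(s)|\le M|s|^k\quad\text{for }|s|\le\ve/8,\qquad M=C^k\int_An_A^kd\bbP.
$$
So the $k$-th difference of $f$ with small step $s$ is at most $(2k)^kM|s|^k$. As $f$ is continuous, its $k$-th distributional derivative is bounded by $(2k)^kM$. This holds for every $k\ge2$, and the corollary follows. \qed

\subsection{Moderate deviations: proof of Theorem \ref{MDP}}
Omitting the times before the first visit to $A$ changes $S_nu$ by a bounded amount, so we may assume that $\om\in A$. Let $n_m\le n<n_{m+1}$. The standard deviations of $S_nu$ and $S_{n_m}u$ differ by at most $W_m$, and $W_m=o(\sqrt m)$ because $W\in L^2(A)$. Hence \eqref{Q def} gives $\frac1n\Var_\om(S_nu)\to2Q_2(u)$.

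Apply \eqref{Rem} with $k=3$ to $m+1$ blocks, with the observable replaced by $0$ from time $n$ on. For all real $t$ we obtain
$$
\Big|\ln\bE_\om e^{t\bar S_nu}-\frac{t^2}2\Var_\om(S_nu)\Big|\le Ct^2\sum_{i\le m}W_i^2\min(1,|t|W_i).
$$
Use \eqref{Erg} with $\Psi=W^2\min(1,\delta W)$ for rational $\delta>0$, and let $\delta\to0$. On a set of full measure, the right side is then $o(nt_n^2)$ along every sequence $t_n\to0$. Taking $t_n=sa_n/n$ gives
$$
\frac n{a_n^2}\ln\bE_\om e^{s(a_n/n)\bar S_nu}\to\frac{\sigma^2s^2}2\qquad\text{for all }s\in\bbR.
$$
The G\"artner-Ellis theorem \cite[Theorem 2.3.6]{DZ} completes the proof. \qed

\subsection{From the pressure to single blocks}
Let $A$ be a regeneration set. Let $\cU_A$ be the vector space of complex observables $u$ with $\|u\|_*<\infty$ which vanish on all blocks longer than some $N=N(u)$. For such $u$ the variable $W$ is bounded. Joint cumulants are multilinear, so by polarization the limit \eqref{Q def} exists for all $u\in\cU_A$. It defines a homogeneous polynomial $Q_k$ on $\cU_A$. Put
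$$
q_k(A)=\sup\{|Q_k(u)|:\ u\in\cU_A,\ \|u\|_*\le1\}.
$$
If $A'\subset A$, then $\cU_{A'}\subset\cU_A$, and hence $q_k(A')\le q_k(A)$.

\begin{lemma}\label{Local}
For every complex observable with $\|u\|_*\le1$ and every $k\ge2$,
$$
\int_A\big|\ka_k(S_{n_A(\om)}u)\big|\,d\bbP(\om)\le k!\,q_k(A).
$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $u$ vanishes on the blocks longer than $N$. Then $\ka(\om):=\ka_k(S_{n_A(\om)}u)$ is bounded. Multiplying $u$ on each block by a constant of modulus one, we may also assume that $\ka\ge0$.

The map $\te_A$ is aperiodic. Take a Rokhlin tower for it, with levels $B_1,\dots,B_l$, which misses at most a fraction $1/l$ of $A$. Let $u^j$ equal $u$ on the blocks starting in $B_j$, and $0$ elsewhere. Successive visits of a $\te_A$-orbit to $B_j$ are at least $l$ apart. Apply Theorem \ref{Complex}(iii) to $zu^j$ for $|z|\le\rho/N$, and compare the coefficients of $z^k$ by Cauchy's estimate. Together with \eqref{Erg} this gives
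$$
\Big|k!\,Q_k(u^j)-\int_{B_j}\ka\,d\bbP\Big|\le C\,k!\,(N/\rho)^k\vt_1^l\,\bbP(B_j).
$$

Let $\xi_1,\dots,\xi_l$ be independent and uniform on the $k$-th roots of unity. A monomial of degree $k$ in these variables has mean zero unless it is one of the $\xi_j^k=1$. Therefore $\sum_jQ_k(u^j)$ is the mean of $Q_k(\sum_j\xi_ju^j)$. The $u^j$ live on disjoint sets of $\om$, so $\|\sum_j\xi_ju^j\|_*\le1$. Hence $|\sum_jQ_k(u^j)|\le q_k(A)$. Sum the previous estimate over $j$ and let $l\to\infty$.
\end{proof}

\begin{lemma}\label{Baire}
(i) $q_k(A)\le5^k\sup_{u\in\cK}R_k(u)$ for all $k\ge2$.

(ii) Let $m_k\in[1,\infty]$ for $k\ge2$. Suppose that the set of $u\in\cK$ which satisfy $R_k(u)\le C_u^km_k$ for some $C_u$ and all $k$ is not meagre. Then $q_k(A)\le C^km_k$ for some $C$ and all $k$.
\end{lemma}

\begin{proof}
We use two classical bounds. If a polynomial of degree at most $k$ is bounded by $M$ on $[-1,1]$, then its coefficient of degree $k$ is at most $2^kM$ in modulus (Chebyshev), and its value at $i$ is at most $(1+\sqrt2)^kM$ in modulus (Bernstein).

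Apply the second bound to $s\mapsto Q_k(\mathrm{Re}\,u+s\,\mathrm{Im}\,u)$. It shows that $q_k(A)$ is at most $5^k$ times the supremum of $|Q_k|$ over $\cK\cap\cU_A$. For $u\in\cK\cap\cU_A$ the function $\La(tu)$ is analytic at $0$, so $|Q_k(u)|\le R_k(u)$. This proves (i).

By the ergodic theorem, $|\La(u)-\La(u')|\le\int\|u_\om-u'_\om\|_\infty d\bbP$. Since bounded sets of polynomials of degree less than $k$ are precompact, the sets
$$
\cE_M=\{u\in\cK:\ R_k(u)\le M^km_k\text{ for all }k\},\qquad M\in\mathbb N,
$$
are closed. By assumption one of them has an interior point. The real elements of $\cU_A$ with $\|\cdot\|_*<1$ are dense in $\cK$, so we may take the interior point $u^0$ among them. Then there is $\delta>0$ such that $u^0+su\in\cE_M$ for all $u\in\cK\cap\cU_A$ and $|s|\le\delta$. The polynomial $s\mapsto Q_k(u^0+su)$ is bounded by $M^km_k$ on $[-\delta,\delta]$, and its coefficient of degree $k$ is $Q_k(u)$. Hence $|Q_k(u)|\le(2M/\delta)^km_k$, and (ii) follows.
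\end{proof}

\subsection{Analyticity: proof of Theorem \ref{Analytic}}
Clearly (b) implies (a).

\emph{(a) implies (c).} Let $A$ be a hyperbolic set. Lemma \ref{Baire}(ii) with $m_k=1$ gives $q_k(A)\le r^{-k}$ for some $r>0$ and all $k\ge2$. Fix $n$ and $g_0,\dots,g_{n-1}$ in the unit ball of $\cB$. Let $B$ be the set of $\om$ for which
$$
M_\om(z)=\bE_\om\exp\Big(z\sum_{j<n}g_j(x_j)\Big)
$$
has a zero in $|z|<r$. Suppose that $\bbP(B)>0$.

Choose $A'\subset A$ of positive probability, so small that $B'=B\setminus\bigcup_{0\le j<n}\te^{-j}A'$ has positive probability. If $\om'\in B'$, then $\om',\dots,\te^{n-1}\om'$ lie in one block of $A'$. In each block of $A'$ which meets $B'$, take the first such point $\om'$ and put $u_{\te^j\om'}=g_j$ for $j<n$. Put $u=0$ elsewhere. The sum of $u$ over such a block has moment generating function $M_{\om'}$. By Lemma \ref{Local},
$$
\int_{A'}\sum_{k\ge2}\frac{|\ka_k(S_{n_{A'}}u)|}{k!}\,r_1^k\,d\bbP<\infty\qquad\text{for every }r_1<r.
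$$
So for almost every such block the Taylor series of $\ln M_{\om'}$ converges in $|z|<r$. Then $M_{\om'}$ has no zeros there, a contradiction. Thus $\bbP(B)=0$.

The unit ball of $\cB$ has a countable subset which is dense in the supremum norm. By Hurwitz's theorem, one null set therefore serves for all $n$ and all $g_j$. This is (c).

\emph{(c) implies (b).} Let $u\in\cK$. The functions $\frac1n\ln\bE_\om e^{zS_nu}$ are holomorphic in $|z|<r$, vanish at $0$, and have real part at most $r$. So they form a normal family. They converge for small real $z$ by Lemma \ref{Pressure}, and hence on the whole disc.

Finally, assume (c). Choose $r_1\in(0,1)$ with $-\ln(1-r_1)<r$. If $\|f\|\le1$ and $|\xi|\le r_1$, then $\|\ln(1+\xi f)\|<r$. Let $G=\sum_{1\le j<n}g_j(x_j)$ with $\|g_j\|\le1$. By (c),
$\bE_\om[(1+\xi f(x_0))e^{zG}]\ne0$ for $|z|<r$. As $\xi$ is arbitrary,
$$
\left|\frac{\bE_\om[f(x_0)e^{zG}]}{\bE_\om e^{zG}}\right|\le\frac1{r_1}.
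$$
The derivative of this quotient at $0$ is $\Cov_\om(f(x_0),G)$, which is therefore at most $1/(rr_1)$ in modulus. Optimizing over the $g_j$, including their phases, gives \eqref{Summable}. \qed

\subsection{Interval maps: proof of Theorem \ref{Sharp}}
The function $h_\om$ is a uniform limit of multiples of $\cL_{-N,0}1$ (see Section \ref{Sec real}). So (D2) gives $v(\ln h_\om)\le D$ and $v(\ln p_I)\le3D$. In particular (R1) holds for a.e.\ $\om\in\Om$.

\subsubsection{Fast and slow intervals}
Call $[j,n)$ \emph{fast} if $n-j\ge\tau(\te^j\om)$, and \emph{slow} otherwise. By (D1) and submultiplicativity, $\Theta_{j,n}\le1$ always, and an interval which contains a fast one is fast. On a fast interval $\Theta_{j,n}\le2^{-\al}$, with either definition of $\tau$.

The variable $\tau$ is finite a.s. For the first definition this follows from (R2) for a hyperbolic set. For the doubling time it follows from the same fact, because in the smooth case $\Theta_{j,n}$ is at least a constant times $\max_I\sup|y_I'|^{1+\al}$.

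There is $c_0\in(0,1)$ such that every slow interval has a branch $I$ with
\begin{equation}\label{Big}
|y_I'|\ge c_0\quad\text{and}\quad p_I\ge c_0\quad\text{on }X.
\end{equation}
For the doubling time this is immediate from (D2). For the other definition, $\Theta_{j,n}>\frac12$ implies that at some point the branches with $\Lip(y_I)\ge\frac14$ have total probability at least $\frac14$. By (D2) these branches satisfy $|y_I'|\ge c_1:=4^{-1/\al}e^{-D}$. Their images have disjoint interiors, so there are at most $1/c_1$ of them. One of them therefore has $p_I\ge c_1e^{-3D}/4$ everywhere.

\subsubsection{A regeneration set adapted to $\tau$}
Call a set $B$ \emph{separated} if $[0,n)$ is fast whenever $n\ge1$ and $\om,\te^n\om\in B$, up to a null set. There is a separated set of positive probability: take a subset of $\{\tau\le N\}$ whose return times are at least $N$. Increasing unions of separated sets are separated. By exhaustion there is a separated set $A$ which is maximal modulo null sets. Every block of $A$ is fast, so (R2) holds and $A$ is a regeneration set.

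In almost every block of length $n\ge2$, one of the intervals $[0,\lfloor n/2\rfloor)$ and $[\lfloor n/2\rfloor,n)$ is slow. Otherwise we could add the midpoints of such blocks to $A$. Thus the block contains a slow interval of length $L\ge n/3$. The sum of $\tau^{k-1}$ over this interval is at least $\sum_{i\le L}i^{k-1}\ge L^k/k$. In the other direction, $\tau\le n_A(\om)+n_A(\te_A\om)$ on the block of $\om$. By Kac's formula and H\"older's inequality,
\begin{equation}\label{Moments}
6^{-k}\int_An_A^kd\bbP\le\bbE[\tau^{k-1}]\le2^k\int_An_A^kd\bbP.
\end{equation}

\subsubsection{An observable with large cumulants}
\begin{lemma}\label{Large}
There are $c>0$ and a complex observable with $\|u\|_*\le1$ such that, for a.e.\ $\om\in A$ and all $k\ge1$,
$$
|\ka_k(S_{n_A}u)|\ge k!\,(c\,n_A(\om))^k.
$$
\end{lemma}

\begin{proof}
\emph{A model variable.} Let $Y_0=0$ with probability $1-c_0$. Otherwise let $Y_0=e^{i\varphi}$, where $\varphi$ has density $(1+\cos\varphi)/2\pi$. The first moment of $Y_0$ is $\beta=c_0/2$ and all its higher moments vanish. So its moment generating function is $1+\beta z$. Put $R=4/\beta$.

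We claim that there is $\eta>0$, with $1/\eta$ an integer, such that
\begin{equation}\label{Stable}
|Y|\le1,\quad \bE|Y-Y_0|\le3\eta\quad\Longrightarrow\quad|\ka_k(Y)|\ge\tfrac12\,k!\,R^{-k}\ \text{ for all }k\ge1.
\end{equation}
Indeed, $M(z)=\bE e^{zY}$ differs from $1+\beta z$ by at most $3\eta Re^R$ on $|z|\le R$. For small $\eta$, Rouch\'e's theorem shows that $M$ has exactly one zero $z_0$ in this disc. It is close to $-1/\beta$, so $|z_0|\le R/2$. The quotient $M(z)/(1-z/z_0)$ is close to $1$ on $|z|=R$, and hence inside. So it equals $e^{G(z)}$ with $|G|\le\frac12$. Thus $\ka_k(Y)/k!$ differs from $-z_0^{-k}/k$ by at most $\frac12R^{-k}$. Since $|z_0|^{-k}/k\ge R^{-k}$, the claim follows.

\emph{A tube of orbits.} In a block of length at least $2$, take a slow interval $[j,n)$ of length $L\ge n_A/3$ and a branch $I$ satisfying \eqref{Big}. For $j\le l<n$, let $J_l$ be the image of $X$ under the part of $I$ over $[l,n)$, and let $E_l=\{x_l\in J_l\}$. Then $\bP_\om(E_j)\ge c_0$.

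The branches have images with disjoint interiors, and the measures have no atoms. So, almost surely on $E_l$, the chain follows $I$ over $[l,n)$. In particular the events $E_l$ increase with $l$, up to null sets. By the pigeonhole principle there are $j\le a\le b<n$ with
$$
b-a+1\ge\eta L\qquad\text{and}\qquad\bP_\om(E_b\setminus E_a)\le\eta.
$$
In a block of length $1$, let $a=b$ be its only time and take $J_b=X$.

\emph{The observable.} Let $\Phi$ be the distribution function of $x_b$. Then $\Phi(x_b)$ is uniform on $[0,1]$, and $\Phi(J_b)$ is an interval $[s_0,s_1]$ of length at least $c_0$. So we may realize $Y_0$ as $\psi(\Phi(x_b)-s_0)$, where $\psi$ is a fixed function which is continuous on $[0,c_0]$ and vanishes elsewhere. Cut $\psi$ off continuously near $0$ and $c_0$, compose with $\Phi-s_0$, and interpolate linearly on a fine grid of $J_b$. By (D3) the functions $\Phi$ are equicontinuous, so the mesh can be chosen independently of $\om$. We obtain a function $f$ with uniformly bounded Lipschitz constant, which vanishes outside the interior of $J_b$ and satisfies
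$$
|f|\le1,\qquad\bE_\om|f(x_b)-Y_0|\le\eta.
$$

For $a\le l\le b$, the branch $I$ maps $J_b$ onto $J_l$. By (D1) and \eqref{Big}, the derivative of this map is at least $c_0$ in modulus. Let $g_l$ be $f$ composed with its inverse on $J_l$, and $0$ outside $J_l$. Then $\|g_l\|\le C_1$ for a constant $C_1$.

On $E_a$, and also outside $E_b$, we have $g_l(x_l)=f(x_b)$ for all $l\in[a,b]$. Hence
$Y=(b-a+1)^{-1}\sum_{l=a}^bg_l(x_l)$ satisfies the hypothesis of \eqref{Stable}. Put $u=g_l/C_1$ at the times $l\in[a,b]$, and $u=0$ on the rest of the block. All choices can be made measurably. Since $b-a+1\ge\eta n_A/3$, the lemma follows from \eqref{Stable}.
\end{proof}

\subsubsection{Completion of the proof}
Lemmas \ref{Local} and \ref{Large}, together with \eqref{Moments}, give
\begin{equation}\label{Lower}
q_k(A)\ge c^k\int_An_A^kd\bbP\ge(c/2)^k\,\bbE[\tau^{k-1}].
\end{equation}
With Lemma \ref{Baire}(i), this is the lower bound in \eqref{Two sided}. The upper bound follows from Theorem \ref{Taylor} and \eqref{Moments}, because $W\le n_A$ for $u\in\cK$.

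The first assertions in (ii), (iii) and (iv) follow from Theorem \ref{Taylor}, from \eqref{Two sided} and from Theorem \ref{MDP}, respectively. The second assertions in (ii) and (iii) follow from \eqref{Lower} and Lemma \ref{Baire}(ii). For (ii) take $m_k=1$ for the given $k$ and $m_j=\infty$ for $j\ne k$. For (iii) take $m_k=1$ for all $k$.

It remains to prove the second assertion in (iv). By (ii), a generic $u$ has $R_2(u)=\infty$. Fix such a $u$ and put
$$
V_\om(x)=-\limsup_{n\to\infty}\frac1n\ln\bP_\om(|\bar S_nu|\ge xn).
$$
This function is non-negative and non-decreasing, and it is infinite for $x>2$. Suppose that, for $\om$ in a set of positive probability, $V_\om(x)\ge c_\om x^2$ for all $x>0$, with $c_\om>0$. Splitting the range of $|\bar S_nu|/n$ into short intervals, we get for a typical such $\om$
$$
0\le\La(tu)-t\int\mu_{\om'}(u_{\om'})\,d\bbP(\om')\le\frac{t^2}{4c_\om}.
$$
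This contradicts $R_2(u)=\infty$. By monotonicity it follows that $\liminf_{i\to\infty}4^iV_\om(2^{-i})=0$ a.s.

Choose increasing integers $N_i\ge8^i$ inductively, so that the following holds outside an event of probability $2^{-i}$. Either $V_\om(2^{-i})=\infty$, or some $n\in[N_i,N_{i+1})$ satisfies
$$
\frac1n\ln\bP_\om(|\bar S_nu|\ge2^{-i}n)\ge-V_\om(2^{-i})-8^{-i}.
$$
Put $a_n=2^{-i}n$ for $n\in[N_i,N_{i+1})$. Then $a_n/n\to0$ and $a_n^2/n\ge2^i\to\infty$. The Borel-Cantelli lemma gives the assertion. \qed

\section{Proof of the real RPF theorem}\label{Sec real}

\subsection{Contraction at regeneration times}\label{Sec contr}
Consider any backward Markov chain on the branches for which (R1) and (R2) hold at the visits to $A$. Let $n$ be such a visit, and let $\osc g$ be the diameter of the range of $g$. Couple the chains started at $x$ and $x'$ so that they use the same branch with maximal probability. This gives
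$$
|L_{j,n}g(x)-L_{j,n}g(x')|\le\big(1-e^{-K_0d(x,x')}\big)\osc g+\Theta_{j,n}\,v(g)\,d(x,x').
$$
With $\delta=e^{-K_0}$ it follows that
$$
\osc L_{j,n}g\le(1-\delta)\osc g+\Theta_{j,n}v(g),\qquad
v(L_{j,n}g)\le K_0\osc g+\Theta_{j,n}v(g).
$$
Put $|g|=\osc g+\beta v(g)$, where $\beta=\delta/(2K_0)$. Then $|L_{j,n}g|\le C|g|$ always, and $|L_{j,n}g|\le(1-\delta/2)|g|$ as soon as $(1+\beta)\Theta_{j,n}\le\beta/2$. By (R2), the latter holds when $[j,n)$ contains a sufficiently large fixed number of visits. Grouping the blocks, we get
\begin{equation}\label{Osc}
\osc L_{j,n}g+v(L_{j,n}g)\le C\vt_1^m\|g\|,
\end{equation}
where $m$ is the number of visits in $[j,n)$.

\subsection{Construction of $h_\om$}
Let $A$ be hyperbolic. Fix $N$, put $f_j=\cL_{-N,j}1$, and let $p_I^N$ be defined by \eqref{p def} with $f_j$ in place of $h_{\te^j\om}$. For the branches of $[-N,0)$ we have $p_I^N=w_I/f_0$. We claim that for $\om\in A$ and $0\le q\le N$,
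\begin{equation}\label{Mean}
\sum_Ip_I^N(x)\Lip(y_{I,q})\le K'e^{-\ve q},
\end{equation}
where $K'$ depends only on $K,\ve,H$.

For $A\subset A^{\rm e}$ this is clear. Let $A\subset A^{\rm p}$. Let $\ell_I(q)$ be the product of the constants $\ell_{\te^l\om,i_l}$ over $l\in[-q,0)$. It bounds $\Lip(y_{I,q})$. If $\ell_I(q)>0$, choose $k\in[q,N]$ which maximizes $e^{\ve k/2}\ell_I(k)$. Then $\ell_I(q)\le e^{\ve(k-q)/2}\ell_I(k)$. Moreover, the part $J$ of $I$ over $[-N,-k)$ satisfies $\Lip(y_{J,l})\le e^{-\ve l/2}$ for all $l$.

For every branch $J$ with this last property, $\sup w_J\le C_2\inf w_J$, where $C_2=\exp(H/(1-e^{-\ve/2}))$. So the total weight of these branches at any point is at most $C_2\inf f_{-k}$. The definition of $A^{\rm p}$ now gives
\begin{align*}
\sum_Iw_I(x)\ell_I(q)
&\le C_2\sum_{k=q}^Ne^{\ve(k-q)/2}\,Ke^{-\ve k}\,\inf(\cL_{-k,0}1)\,\inf f_{-k}\\
&\le K'e^{-\ve q}\inf f_0.
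\end{align*}
This proves \eqref{Mean}.

Put $D_I=H\sum_{q<N}\Lip(y_{I,q})$, so that $v(\ln w_I)\le D_I$. By \eqref{Mean}, the mean of $D_I$ with respect to $p^N_I(x)$ is at most a constant $K''$. Jensen's inequality gives $f_0(x')/f_0(x)\ge e^{-K''d(x,x')}$. That is,
\begin{equation}\label{Distortion}
v(\ln\cL_{-N,0}1)\le K''\qquad\text{for }\om\in A\text{ and all }N.
\end{equation}
Therefore $\min(p_I^N(x),p_I^N(x'))\ge p_I^N(x)e^{-(D_I+K'')d(x,x')}$. A second use of Jensen's inequality gives (R1) with the constant $2K''$. Passing to the marginal on $[-q,0)$ can only increase the sum in (R1). Also, \eqref{Mean} gives (R2) with $\vt=e^{-\ve}$. By shifting time, the chain $p^N$ satisfies (R1) and (R2) at all visits to $A$ after time $-N$.

Now let $\om$ be typical, let $\te^{-N}\om\in A$ and let $N'>N$. By \eqref{Distortion}, the function $g=\cL_{-N',-N}1/\inf\cL_{-N',-N}1$ is at least $1$ and has uniformly bounded norm. The ratio $\cL_{-N',0}1/\cL_{-N,0}1$ is a multiple of $\sum_Ip_I^N\,g\circ y_I$. Markov operators do not increase oscillation. So, by \eqref{Osc}, the oscillation of the last function tends to $0$ as $N\to\infty$, uniformly in $N'$.

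Fix $x_*\in X$. It follows that $\cL_{-N,0}1/\cL_{-N,0}1(x_*)$ converges uniformly to a positive function $h_\om$, and that $\cL_\om h_\om$ is a multiple of $h_{\te\om}$. By \eqref{Distortion}, $h_\om\in\cB$ for $\om\in A$, and hence for a.e.\ $\om$. Finally, $p_I^N\to p_I$ on each fixed time interval, so (R1) and (R2) pass to the limit. This proves Theorem \ref{RPF}(i).

\subsection{The measures and the pressure}
The closed convex hulls of the ranges of $L_{0,n}g$ decrease with $n$. By \eqref{Osc} they shrink to a point, which we call $\mu_\om(g)$. This defines a positive normalized functional on $\cB$, and hence a probability measure. It satisfies the invariance relation in Theorem \ref{RPF}(ii). Any family $\mu'$ with that relation has $\mu_\om'(g)=\mu'_{\te^n\om}(L_{0,n}g)\to\mu_\om(g)$, which proves uniqueness. The estimate \eqref{Contr} follows from \eqref{Osc}. In the smooth case $\int\cL_\om g\,dx=\int g\,dx$, so by uniqueness $\mu_\om$ is a multiple of $h_\om dx$.

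We turn to Lemma \ref{Pressure}. Adding $u$ to the potential changes the weight of a branch of length $q$ by a factor between $e^{-\ve q/4}$ and $e^{\ve q/4}$. It increases $H$ by at most $\ell_*\ve/4$. This gives the last assertion. Let $\cL^u$ denote the transfer operators of $\phi+u$. Then
$$
\bE_\om e^{S_nu}=\mu_{\te^n\om}\big(\cL^u_{0,n}h_\om/\cL_{0,n}h_\om\big).
$$
When $\te^n\om\in A$, \eqref{Distortion} applies to both potentials. So the right side is within a factor $C(\om)$ of $\|\cL^u_{0,n}1\|_\infty/\|\cL_{0,n}1\|_\infty$. The gaps between the visits to $A$ are $o(n)$, and the lemma follows. \qed

\section{The complex estimate: proof of Theorem \ref{Complex}}\label{Sec complex}

\subsection{The block operators}
Write $\mu_i=\mu_{\te^{n_i}\om}$. Let $Y_{i,I}(x)$ be the value of $Y_i$ when $x_{n_{i+1}}=x$ and the chain follows the branch $I$ of the $i$-th block. Define
$$
\hat L_i(z)g=\sum_Ip_I\,e^{zY_{i,I}}\,g\circ y_I,\qquad \hat L_i=\hat L_i(0).
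$$
By (R1), $\sum_I|p_I(x)-p_I(x')|\le2K_0d(x,x')$. By (R2) and \eqref{Y def},
$$
\sum_Ip_I(x)\,v(Y_{i,I})\le\sum_{n_i\le j<n_{i+1}}\|g_j\|\,\Theta_{j,n_{i+1}}\le K_0.
$$
Also $|Y_{i,I}|\le1$ and $\Theta_{n_i,n_{i+1}}\le K_0$. Hence $\|\hat L_i(z)\|\le C$ for $|z|\le1$, however long the block is. By Cauchy's estimate there is $C_3$ such that, for $|z|\le\frac12$,
\begin{equation}\label{Pert}
\|\hat L_i'(z)\|\le C_3,\qquad\|\hat L_i(z)-\hat L_i\|\le C_3|z|.
\end{equation}

\subsection{Small perturbations create no zeros}
On $\ker\mu_i$ use the norm
$$
|f|_i=\sup_{l\ge0}\vt_1^{-l}\|\hat L_{i+l-1}\cdots\hat L_if\|.
$$
By \eqref{Contr} we have $\|f\|\le|f|_i\le C_4\|f\|$. By definition, $|\hat L_if|_{i+1}\le\vt_1|f|_i$.

Let $E_i$ be arbitrary operators on $\cB$ with $\|E_i\|\le\eta$. Starting from $f_0=0$, define
$$
\la_i=1+\mu_{i+1}\big(E_i(1+f_i)\big),\qquad
f_{i+1}=\la_i^{-1}\big(\hat L_if_i+E_i(1+f_i)-(\la_i-1)\big).
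$$
Then $f_i\in\ker\mu_i$ and $(\hat L_i+E_i)(1+f_i)=\la_i(1+f_{i+1})$. If $|f_i|_i\le\frac12$, then
$$
|\la_i-1|\le2\eta,\qquad |f_{i+1}|_{i+1}\le\frac{\vt_1/2+4C_4\eta}{1-2\eta}.
$$
Fix $\eta\le\frac14$ so small that the last expression is at most $\frac12$. By induction these bounds hold for all $i$, and
\begin{equation}\label{Prod}
(\hat L_{m-1}+E_{m-1})\cdots(\hat L_0+E_0)1=(1+f_m)\prod_{i<m}\la_i.
\end{equation}
The integral of \eqref{Prod} with respect to $\mu_m$ is $\prod_{i<m}\la_i$, which is not zero.

\subsection{Completion of the proof}
Take $\rho=\min(\frac12,\eta/(2C_3))$ and $E_i=\hat L_i(z_i)-\hat L_i$. Then $\|E_i\|\le\eta/2$ by \eqref{Pert}. So $Z(z)=\prod_i\la_i\ne0$, and $F=\sum_i\ln\la_i$ with principal logarithms.

Now replace a single $E_i$ by $E_i+\xi\hat L_i'(z_i)$, where $|\xi|\le\eta/(2C_3)$. This operator still has norm at most $\eta$. The left side of \eqref{Prod} is affine in $E_i$, so its integral becomes $Z+\xi\,\partial_iZ$. This is nonzero for all such $\xi$, and therefore $|\partial_iZ/Z|\le2C_3/\eta$. This proves (i).

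The conditional expectation in (ii) is the left side of \eqref{Prod}. Since $\|f_m\|\le\frac12$ and $\mu_m(f_m)=0$, (ii) follows.

Finally, if $z_i=0$, then $\la_i=1$ and $|f_{i+1}|_{i+1}\le\vt_1|f_i|_i$. In the situation of (iii) we thus have $\|f_i\|\le\vt_1^{l-1}$ whenever $z_i\ne0$. For these $i$,
$$
|\la_i-\bE_\om e^{z_iY_i}|=|\mu_{i+1}(E_if_i)|\le\vt_1^{l-1}.
$$
Both numbers on the left lie within $\frac12$ of $1$. Taking logarithms and summing proves (iii). \qed

\end{document}
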